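\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[scale=0.8,centering]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\esper}{\mathbb{E}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\leb}{\mathrm{L}}
\newcommand{\eps}{\varepsilon}

\title{Mod-$\phi$ local limit theorems by Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the local limit theorem of Dal Borgo, M\'eliot and Nikeghbali for sequences with a \emph{zone of control}. It consists in adding a small Gaussian variable, comparing densities, and removing the Gaussian variable again. No test functions, approximation theorem or continuity theorem are needed. The result holds for all stable laws, over the whole range of exponents, and uniformly in the base point. The same argument covers mod-$\phi$ convergence in $\leb^1(\I\R)$.
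\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that real random variables $Y_n$ converge in law to a distribution with a continuous density $p$. A \emph{local limit theorem} at a scale $s_n\to+\infty$ asserts that $p$ still describes $Y_n$ on sets of size $1/s_n$:
\begin{equation}\label{eq:llt}
\lim_{n\to\infty} s_n\,\proba\!\left[Y_n-x\in\frac{1}{s_n}\,B\right]=p(x)\,m(B).
\end{equation}
Here $m$ is the Lebesgue measure and $B$ is \emph{Jordan measurable}, that is, a bounded Borel set with $m(\partial B)=0$. Dal Borgo, M\'eliot and Nikeghbali \cite{DMN} found a range of scales at which \eqref{eq:llt} holds in the theory of mod-stable convergence. The purpose of this note is to prove their theorem from first principles.

\subsection{Stable laws and residues}

Fix $c>0$, $\alpha\in(0,2]$ and $\beta\in[-1,1]$. The stable law $\phi_{c,\alpha,\beta}$ has characteristic function $\varphi(\xi)=\E^{\eta(\I\xi)}$, where $\eta(0)=0$ and, for $\xi\neq0$,
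$$
\eta(\I\xi)=\begin{cases}
-|c\xi|^\alpha\left(1-\I\beta\tan(\frac{\pi\alpha}{2})\,\mathrm{sgn}(\xi)\right)&\text{if }\alpha\neq1,\\[1mm]
-|c\xi|-\I\,\frac{2c\beta}{\pi}\,\xi\log|\xi|&\text{if }\alpha=1.
\end{cases}
$$
The modulus $|\varphi(\xi)|=\E^{-|c\xi|^\alpha}$ is integrable, so this law has a continuous density $p_{c,\alpha,\beta}$.

Given real random variables $X_n$ and positive parameters $t_n\to+\infty$, define the \emph{residues} and the renormalised variables by
$$
\theta_n(u)=\esper[\E^{\I uX_n}]\,\E^{-t_n\eta(\I u)},\qquad
Y_n=\begin{cases}
X_n/t_n^{1/\alpha}&\text{if }\alpha\neq1,\\[1mm]
X_n/t_n-\frac{2c\beta}{\pi}\log t_n&\text{if }\alpha=1.
\end{cases}
$$
By substitution, $t\,\eta(\I\xi/t^{1/\alpha})$ equals $\eta(\I\xi)$ if $\alpha\neq1$, and $\eta(\I\xi)+\I\xi\,\frac{2c\beta}{\pi}\log t$ if $\alpha=1$. In both cases,
\begin{equation}\label{eq:scaling}
\varphi_n(\xi):=\esper[\E^{\I\xi Y_n}]=\varphi(\xi)\,\theta_n\big(\xi/t_n^{1/\alpha}\big).
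\end{equation}

\subsection{Main results, earlier work and outline}

The main theorem of \cite{DMN}, which is Theorem \ref{thm:main} below, says that a suitable bound on $\theta_n(u)-1$ for $|u|\leq Kt_n^\gamma$ implies \eqref{eq:llt} at every scale $s_n=t_n^\delta$ with $0<\delta<\gamma+\frac1\alpha$.

Such a hypothesis says nothing about high frequencies. The usual response is to work with functions whose Fourier transform has compact support. These functions cannot themselves have compact support, so a further argument is needed to get back to the set $B$.
\begin{itemize}
\item The proof in \cite{DMN} bounds $1_B$ from both sides by smooth functions, and then bounds these by band-limited functions. The second step is the approximation theorem of Delbaen, Kowalski and Nikeghbali \cite[Theorem 4]{DKN}, who refer to \cite{BDC}. An estimate of F\'eray, M\'eliot and Nikeghbali \cite[Proposition 2.12]{FMN} is then applied to the band-limited functions.
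\item The shortest variant known to us replaces the approximation theorem by Breiman's lemma \cite[Theorem 10.7]{Bre}. One weights the rescaled law by a Fej\'er kernel, applies L\'evy's continuity theorem, divides by the kernel, and concludes by the portmanteau theorem.
\item Stone \cite{Sto} convolves the law with a band-limited kernel. This kernel has heavy tails, and removing it requires a uniform bound on the mass of small intervals.
\end{itemize}

Our observation is that band-limited functions are unnecessary here. Since $\delta<\gamma+\frac1\alpha$, the frequencies under control exceed $s_n$ by a \emph{power} of $s_n$. A Gaussian noise of intermediate size therefore kills the uncontrolled frequencies, and it almost never moves $Y_n$ by a noticeable fraction of $1/s_n$. Both errors are Gaussian tails, and they are so small that no information on the law of $Y_n$ is needed to discard them.

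Smoothing is of course a classical idea, and we claim only the resulting simplification. Adding and removing a noise goes back at least to \cite{Sto}, and the use of neighbourhoods of $\partial B$ is standard \cite{BR}. The densities of noisy variables are considered in \cite[\S2.3]{DKN} and \cite{BM}. Drogin and Hern\'andez \cite[\S1.1]{DH} use a criterion of the same shape as our Proposition \ref{prop:noise}, for discs in the plane and a Gaussian limit, and they state it with the exponent $\kappa=10$. To reach the whole range of $\delta$, one needs every $\kappa>1$.

Section \ref{sec:noise} contains the smoothing argument, and Section \ref{sec:zone} deduces the main theorem from it. Section \ref{sec:l1}, which is not needed for that theorem, treats the second local limit theorem of \cite{DMN}.

\section{Gaussian noise}\label{sec:noise}

We use two textbook facts. First, a law with an integrable characteristic function $\varphi$ has the density $\frac1{2\pi}\int_\R\E^{-\I\xi y}\varphi(\xi)\,d\xi$, which is bounded and uniformly continuous in $y$. Second, a standard Gaussian variable $Z$ satisfies $\proba[|Z|>r]\leq2\E^{-r^2/2}$, whence
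\begin{equation}\label{eq:tail}
\lim_{s\to+\infty}s^a\,\proba[|Z|>\eps s^b]=0\qquad\text{for all }a,b,\eps>0.
\end{equation}

\begin{proposition}\label{prop:noise}
Let $Y_n$ be real random variables with characteristic functions $\varphi_n$. Let $\varphi$ be an integrable characteristic function with continuous density $p$, and let $s_n\to+\infty$. Assume that for some $\kappa>1$,
$$
\Delta_n:=\int_{|\xi|\leq s_n^\kappa}|\varphi_n(\xi)-\varphi(\xi)|\,d\xi\longrightarrow0.
$$
Then \eqref{eq:llt} holds for every Jordan measurable set $B$, uniformly in $x\in\R$.
\end{proposition}

\begin{proof}
\emph{Adding the noise.} Fix $\rho\in(1,\kappa)$ and put $W_n=Y_n+s_n^{-\rho}Z$, with $Z$ standard Gaussian and independent of $Y_n$. The characteristic function of $W_n$ is $\varphi_ng_n$, where $g_n(\xi)=\exp(-\xi^2/(2s_n^{2\rho}))$. It is integrable, so $W_n$ has a continuous density $q_n$. Since $\varphi_ng_n-\varphi=g_n(\varphi_n-\varphi)-(1-g_n)\varphi$ and $|\varphi_n-\varphi|\leq2$, the inversion formula gives
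$$
2\pi\,\|q_n-p\|_\infty\leq\Delta_n+2\int_{|\xi|>s_n^\kappa}g_n+\int_\R(1-g_n)\,|\varphi|.
$$
The middle integral equals $\sqrt{2\pi}\,s_n^\rho\,\proba[|Z|>s_n^{\kappa-\rho}]$, which tends to $0$ by \eqref{eq:tail}. The last one tends to $0$ by dominated convergence. Hence $q_n\to p$ uniformly.

The variable $V=s_n(W_n-x)$ has density $y\mapsto s_n^{-1}q_n(x+y/s_n)$. As $B$ is bounded and $p$ is uniformly continuous,
\begin{equation}\label{eq:noisy}
s_n\,\proba[V\in B]=\int_Bq_n(x+y/s_n)\,dy\longrightarrow p(x)\,m(B)\qquad\text{uniformly in }x.
\end{equation}

\emph{Removing the noise.} Put $U=s_n(Y_n-x)$, so that $V-U=s_n^{1-\rho}Z$. For $\eps>0$, let $\partial_\eps B=\partial B+[-\eps,\eps]$. If exactly one of $U$ and $V$ lies in $B$, then the segment joining them meets $\partial B$, so either $|V-U|>\eps$ or $V\in\partial_\eps B$. Therefore
$$
s_n\,\big|\proba[U\in B]-\proba[V\in B]\big|\leq s_n\,\proba[|Z|>\eps s_n^{\rho-1}]+\|q_n\|_\infty\,m(\partial_\eps B).
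$$
The right-hand side does not depend on $x$, and by \eqref{eq:tail} it tends to $\|p\|_\infty\,m(\partial_\eps B)$. Since $\partial B$ is compact, $m(\partial_\eps B)$ decreases to $m(\partial B)=0$ as $\eps\to0$. So $V$ may be replaced by $U$ in \eqref{eq:noisy}, and this is \eqref{eq:llt}.
\end{proof}

\section{Zones of control and the local limit theorem}\label{sec:zone}

\subsection{The hypothesis}

The following notion is due to \cite{FMN}. We take it in the form used in \cite[\S3.1]{DMN}.

\begin{definition}
The sequence $(X_n)$ has the \emph{zone of control} $[-Kt_n^\gamma,Kt_n^\gamma]$ with index $(\nu,\omega)$, where $K,\nu,\omega>0$, if there are constants $K_1,K_2>0$ such that:
\begin{enumerate}[label=\textup{(Z\arabic*)}]
\item\label{z1} $|\theta_n(u)-1|\leq K_1|u|^\nu\exp(K_2|u|^\omega)$ for all $n$ and all $|u|\leq Kt_n^\gamma$;
\item\label{z2} $\alpha\leq\omega$, \ $-\frac1\alpha<\gamma\leq\frac1{\omega-\alpha}$ \ and \ $K\leq\big(\frac{c^\alpha}{2K_2}\big)^{1/(\omega-\alpha)}$.
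\end{enumerate}
When $\omega=\alpha$, one reads $\frac1{\omega-\alpha}=+\infty$.
\end{definition}

\subsection{The main theorem}

\begin{theorem}[{\cite[\S3.2]{DMN}}]\label{thm:main}
Assume that $(X_n)$ has a zone of control $[-Kt_n^\gamma,Kt_n^\gamma]$ with index $(\nu,\omega)$, relative to $\phi_{c,\alpha,\beta}$. For every $\delta\in(0,\gamma+\frac1\alpha)$, every Jordan measurable set $B$ and every $x\in\R$,
$$
\lim_{n\to\infty}t_n^\delta\;\proba\!\left[Y_n-x\in t_n^{-\delta}B\right]=p_{c,\alpha,\beta}(x)\,m(B).
$$
\end{theorem}

The proof also shows that the convergence is uniform in $x$, and it does not use the upper bound on $K$ in \ref{z2}. All that is left to do is to absorb the exponential of \ref{z1} into the decay of $\varphi$, as is done in \cite{FMN}.

\begin{proof}
Choose $\gamma'<\gamma$ with $\delta<\gamma'+\frac1\alpha$, and set $s_n=t_n^\delta$ and $\kappa=(\gamma'+\frac1\alpha)/\delta>1$. Let $|\xi|\leq s_n^\kappa$ and $u=\xi/t_n^{1/\alpha}$, so that $|u|\leq t_n^{\gamma'}$. For $n$ large, independently of $\xi$, the point $u$ lies in the zone of control and
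$$
K_2|u|^\omega=K_2\,|u|^{\omega-\alpha}\,\frac{|\xi|^\alpha}{t_n}\leq K_2\,t_n^{\gamma'(\omega-\alpha)-1}\,|\xi|^\alpha\leq\frac{|c\xi|^\alpha}{2}.
$$
Indeed, the exponent $\gamma'(\omega-\alpha)-1$ is negative: it is $-1$ if $\omega=\alpha$, and otherwise $\gamma'<\frac1{\omega-\alpha}$. By \eqref{eq:scaling} and \ref{z1}, we have $|\varphi_n(\xi)-\varphi(\xi)|\leq K_1|u|^\nu\,\E^{-|c\xi|^\alpha/2}$. Hence
$$
\Delta_n\leq\frac{K_1}{t_n^{\nu/\alpha}}\int_\R|\xi|^\nu\,\E^{-|c\xi|^\alpha/2}\,d\xi\longrightarrow0,
$$
and Proposition \ref{prop:noise} applies.
\end{proof}

\begin{example}
The endpoint $\delta=\gamma+\frac1\alpha$ cannot be included. Let $S_n$ be the simple random walk on $\mathbb{Z}$, and take $X_n=S_n/n^{1/4}$ and $t_n=\sqrt n$, with the standard Gaussian reference law. Since $|\log\cos v+v^2/2|\leq v^4$ for $|v|\leq1$, we have $|\theta_n(u)-1|\leq u^4\E^{u^4}$ for $|u|\leq t_n^{1/2}$. This gives a zone of control with $\gamma=K=\frac12$ and index $(4,4)$. For $\delta=1$, $x=0$ and $B=(0,1)$, the probability in Theorem \ref{thm:main} is $\proba[0<S_n<1]=0$.
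\end{example}

\begin{remark}
The Gaussian argument relies on the power gap between $s_n$ and $t_n^{\gamma+1/\alpha}$. The band-limited methods can also handle every scale $s_n\to+\infty$ with $s_n=o(t_n^{\gamma+1/\alpha})$. That refinement is not part of the theorem stated in \cite{DMN}, and we do not prove it here.
\end{remark}

\section{Mod-$\phi$ convergence in $\leb^1(\I\R)$}\label{sec:l1}

Following \cite[\S6.1]{DMN}, say that $(X_n)$ \emph{converges mod-$\phi_{c,\alpha,\beta}$ in $\leb^1(\I\R)$} if the residues $\theta_n$ are integrable and converge, both locally uniformly and in $\leb^1(\R)$, to a continuous function $\theta$ with $\theta(0)=1$.

\begin{theorem}[{\cite[\S6.1]{DMN}}]
Under this assumption, \eqref{eq:llt} holds with $p=p_{c,\alpha,\beta}$ for every sequence $s_n\to+\infty$, every Jordan measurable set $B$ and every $x\in\R$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:noise}, it is enough to show that $\int_\R|\varphi_n-\varphi|\to0$. Put $T_n=t_n^{1/\alpha}$. The functions $\theta_n$ are uniformly bounded on $[-1,1]$, and $\theta_n(\xi/T_n)\to1$ for each $\xi$. So \eqref{eq:scaling} and dominated convergence give $\int_{|\xi|\leq T_n}|\varphi_n-\varphi|\to0$. On the complement, $\int_{|\xi|>T_n}|\varphi|\to0$ and
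\begin{equation*}
\int_{|\xi|>T_n}|\varphi_n|=T_n\int_{|u|>1}\E^{-t_n|cu|^\alpha}\,|\theta_n(u)|\,du\leq t_n^{1/\alpha}\,\E^{-c^\alpha t_n}\,\|\theta_n\|_{\leb^1}\longrightarrow0.\qedhere
\end{equation*}
\end{proof}

In this case even the noise could be omitted. Convergence of $\varphi_n$ in $\leb^1(\R)$ makes the densities of the $Y_n$ themselves converge uniformly, as noted in \cite[\S2.2]{DKN}.

\end{document}
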